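# The size and universality of the positive tropical Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $k\ge3$, we prove that the number of rays and the number of maximal cones of the positive tropical Grassmannian $\mathrm{Trop}^+G(k,n)$ are both $n^{(k-1)(k-2)n+o(n)}$. Our estimates are uniform in $k$, and give $2^{\Theta(k^3)}$ when $n=2k$. We also prove that every pointed rational polyhedral cone, with its lattice, is a cone of some $\mathrm{Trop}^+G(3,n)$. Finally, we prove Early's conjecture on elementary weighted blade arrangements and his weight-two conjecture.

## 1. Introduction

A vector $\pi\in\mathbb R^{\binom{[n]}k}$ is *positive* if
$$\pi_{Sac}+\pi_{Sbd}=\min(\pi_{Sab}+\pi_{Scd},\ \pi_{Sad}+\pi_{Sbc})\tag{1}$$
for every $(k-2)$-set $S$ and all cyclically ordered $a,b,c,d\notin S$. The positive vectors form the positive tropical Grassmannian [SW05, SW21, ALS]. It is a fan: two vectors lie in the same relatively open cone when the same terms attain every minimum in (1).

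Let $\mathcal T(k,n)$ be this fan modulo its lineality space, which consists of the vectors $I\mapsto\sum_{i\in I}w_i$. A point is *integral* if it has an integer representative. Write $\mathrm{Ray}(k,n)$, $\mathrm{Max}(k,n)$ and $\mathrm{All}(k,n)$ for the numbers of rays, maximal cones and all cones.

The cones index the regular positroid subdivisions of the hypersimplex $\Delta_{k,n}$. In the tropical description of the generalized biadjoint amplitudes of [CEGM], the maximal cones are the generalized Feynman diagrams and the rays are the poles. Early [E20] singled out the description of the rays as one of the main problems in the subject.

### Previous results

For $k=2$ the fan is dual to the associahedron. It has $n(n-3)/2$ rays and a Catalan number of maximal cones, all simplicial.

For $k\ge3$ the counts have been computed in small cases. For example, $\mathrm{Ray}(3,n)=16,42,120,471,3080$ for $n=6,\dots,10$; see [SW05, CGUZ, HRZ, EL2]. Early [E22] found $\binom nk-n$ rays for all $k,n$. Early and Lam [EL1, EL2] parametrized the integral points by noncrossing tableaux, and by webs when $k=3$. They classified the rays of weight one, and proved the weight-two conjecture under an integrality assumption.

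To our knowledge, neither the order of growth nor any superexponential lower bound in fixed rank was known for the rays or the cones. Related counts without positivity are known. Pendavingh [Pen] bounded the number of cones of the Dressian. Allamigeon, Chen, Gaubert and Goaoc [ACGG] showed that, for fixed $k$, the product $\Delta^{k-1}\times\Delta^{n-1}$ has $n^{(k-1)^2n+o(n)}$ regular triangulations.

### New results

All implied constants in this paper are absolute.

**Theorem A (enumeration).** *Let $X$ be any of $\mathrm{Ray}$, $\mathrm{Max}$, $\mathrm{All}$. If $k\ge3$ and $n/k$ exceeds an absolute constant, then*
$$\log X(k,n)=(k-1)(k-2)\,n\log\frac nk+O\Big(k^2n\log\log\frac nk\Big).$$
*Throughout the range $3\le k\le n/2$, we have $\log X(k,n)=\Theta\big(k^2n\log(n/k)\big)$.*

**Theorem B (universality).** *Fix $k\ge3$. Every pointed rational polyhedral cone is isomorphic to a cone of $\mathcal T(k,n)$ for some $n$, by a linear map that identifies their integral points.*

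So every rational polytope is a cross-section of the secondary cone of a rank-three positroid subdivision. Likewise, every normal toric singularity occurs, up to a smooth factor, on the toric variety of some $\mathcal T(3,n)$.

For the last theorem, put $s_i(x)=x_1+\dots+x_i$ and
$$h_J(x)=\max_{1\le i\le n}\big(s_i(e_J)-s_i(x)\big).\tag{2}$$
We identify $h_J$ with its values on the vertices $e_I$ of $\Delta_{k,n}$. Modulo lineality it is Early's planar basis vector, normalized as in [EL1], and it corresponds to the blade $\beta_J$ of [E20].

Call $J$ *noncyclic* if it is not a cyclic interval. The noncyclic $h_J$ are positive and form a basis modulo lineality [E20, EL1]. The *weight* is the linear function $\mathrm{wt}$ that equals $1$ on each of them.

**Theorem C (weight two).** *An integral point of $\mathcal T(k,n)$ of weight two either spans a ray or equals $h_I+h_J$ for some noncyclic $I,J$.*

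In Section 7 we deduce the conjecture of [E20, §5] and the weight-two conjecture stated in [EL1].

The lower bound in Theorem A and all of Theorem B come from one structural result, Theorem 3.1. It identifies a full-dimensional subfan of $\mathcal T(k,n)$ with an explicit hyperplane arrangement. The upper bound uses a factorization into blocks and valuated matroid intersection. Auxiliary notation in Sections 4–7 is local to each section.

## 2. Tools

"Open cone" means relatively open cone. Let $\mathbb K=\mathbb R((t^{\mathbb R}))$ be the real closed field of Hahn series. We use the following known facts.

**(F1)** [SW05, SW21, ALS] The positive vectors are exactly the valuations of the maximal minors of $k\times n$ matrices over $\mathbb K$ whose maximal minors are all positive. The fan $\mathcal T(k,n)$ is pure of dimension $(k-1)(n-k-1)$. The web parametrization is a surjection $\mathbb R^{k(n-k)}\to\mathcal T(k,n)$ in which each $\pi_I$ is a minimum of linear forms with coefficients in $\{0,\dots,k\}$.

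**(F2)** [OPS, LPW, ALS, ARW] Two positive vectors lie in the same open cone exactly when their lower hulls induce the same subdivision of $\Delta_{k,n}$. The faces of this subdivision are matroid polytopes, cut out by inequalities on sums over cyclic intervals. The closed cone consists of the convex functions that are affine on all these faces.

We call the full-dimensional faces *cells* and identify them with their matroids, which are connected. A common facet of two cells is a *wall*, and the two cells are *adjacent*.

**(F3)** [SW21, §6] For a maximal cone there are $\binom{n-2}{k-1}$ cells, and all are series-parallel matroids. In particular, each has at most $2k-1$ parallel classes.

**(F4)** [Mur] Let $\gamma,g$ be valuated matroids on a set $E$ with a common basis. There is $w\in\mathbb R^E$ such that the minimizers of $\gamma+g$ are exactly the common minimizers of $\gamma-w$ and $g+w$. Here $w(\sigma)=\sum_{e\in\sigma}w_e$.

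**(F5)** (Bridge removal [Lam, §7].) Let $v_1,\dots,v_n$ be the cyclically indexed columns of a real full-rank matrix with nonnegative maximal minors. Let $f(i)$ be the least $j\ge i$ with $v_i\in\mathrm{span}(v_{i+1},\dots,v_j)$. Suppose $i+1\le f(i)<f(i+1)\le i+n$. Then subtracting a suitable positive multiple of $v_i$ from $v_{i+1}$ keeps the maximal minors nonnegative and decreases the number of nonzero ones.

Relation (1) gives, for cyclically ordered $\alpha,\beta,j,j+1$,
$$\pi_{S\alpha j}-\pi_{S\beta j}\le\pi_{S\alpha,j+1}-\pi_{S\beta,j+1}.\tag{3}$$

We often use the **sign principle**: a nonnegative linear function on a relatively open convex set is either everywhere positive or identically zero. It has two consequences.

- A relatively open convex subset of $\mathcal T(k,n)$ lies in one open cone.
- If a minimum of linear forms is linear on a relatively open convex set, then the set of minimizing forms is constant there.

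**Lemma 2.1.** *Each of $\mathrm{Ray}$, $\mathrm{Max}$, $\mathrm{All}$ is weakly increasing in each of the two parameters $k$ and $n-k$.*

*Proof.* Forgetting the element $n+1$ is a linear map $\mathcal T(k,n+1)\to\mathcal T(k,n)$ that sends each open cone into an open cone. It is onto by (F1), since a matrix with positive maximal minors can be extended by a column. This proves the claim in $n-k$ for $\mathrm{All}$.

For $\mathrm{Max}$, lift an interior point of a maximal cone and take a closed maximal cone containing the lift. Its interior maps into the given open cone.

For $\mathrm{Ray}$, lift a generator of a ray. The closed cone of the lift maps onto that ray, so one of its extreme rays does too.

Complementation gives $\mathcal T(k,n)\cong\mathcal T(n-k,n)$, which proves the claim in $k$. ∎

## 3. A hyperplane arrangement inside $\mathcal T(k,n)$

This construction combines the tropical Stiefel map [FR] with a cyclic version of the link between Monge matrices and total positivity [GN].

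Fix integers $(c_r)_{r\in\mathbb Z}$ with $c_{r+k}=c_r+n$ and $1\le c_{r+1}-c_r\le n-k$. Define integer intervals
$$J_r=[c_r,\ c_r+n-k],\qquad K_r=J_r\cap J_{r+1}=[c_{r+1},\ c_r+n-k].$$

Let $Y$ be the space of families $y_r:K_r\to\mathbb R$ with $y_{r+k}(j+n)=y_r(j)$, modulo the *translations* $y_r\mapsto y_r+z_r$ with $z_1+\dots+z_k=0$. Its dimension is $(k-1)(n-k-1)$.

A *test* is a strictly increasing sequence $a=(a_r)_{r\in\mathbb Z}$ with $a_r\in K_r$ and $a_{r+k}=a_r+n$. Put
$$\langle a,y\rangle=y_1(a_1)+\dots+y_k(a_k).$$
Consider the cone in $Y$ where every $y_r$ is weakly increasing. Let $\mathcal A$ be the fan obtained by cutting this cone with all the hyperplanes $\langle a,y\rangle=0$.

**Theorem 3.1.** *The fan $\mathcal A$ is isomorphic to a subfan of $\mathcal T(k,n)$, by a map that is linear on each cone and identifies integral points.*

*Proof.* **Step 1: the map.** Given $y$, choose functions $A_r:J_r\to\mathbb R$ with $A_{r+k}(j+n)=A_r(j)$ and $y_r=A_r-A_{r+1}$ on $K_r$. For each $j$, the indices $r$ with $j\in J_r$ form a nonempty interval. So $A$ exists, and it is unique up to adding an $n$-periodic function of $j$.

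A *lift* of a $k$-set $I$ is an increasing enumeration $(i_r)_{r\in\mathbb Z}$ of $I+n\mathbb Z$. Any two lifts differ by a shift of the index. Call a lift *admissible* if $i_r\in J_r$ for all $r$. The admissible lifts form an interval of shifts.

This interval is nonempty. Take the lowest lift with $i_r\ge c_r$ for all $r$, so that $i_{s-1}<c_s$ for some $s$. For $s-k\le r<s$ we then have
$$i_r\le c_s-(s-r)\le c_{r+k}-k=c_r+n-k.$$

Define
$$\Phi(A)_I=\min_{\text{admissible lifts}}\ \sum_{r=1}^kA_r(i_r).$$
Modulo lineality this depends only on $y\in Y$, and we write it as $\Phi(y)$.

Two consecutive lifts $(a_r)$ and $(a_{r-1})$ are both admissible exactly when $a$ is a test. Their costs then differ by $\langle a,y\rangle$. For increasing $y$, the cost is therefore a convex function of the shift. Hence the signs of all the $\langle a,y\rangle$ determine the sets of minimizing lifts, and conversely. In particular, $\Phi$ is linear on each cone of $\mathcal A$.

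**Step 2: determinants.** Extend the columns of any $k\times n$ matrix by $v_{j+n}=(-1)^{k-1}v_j$. The minor on $I$ is then $\det(v_{i_1},\dots,v_{i_k})$ for every lift of $I$.

Say that a matrix over $\mathbb K$ has *shape $A$* if, in each row $r$, the entry in column $j\in J_r$ is positive with valuation $A_r(j)$, and the entries in the other $k-1$ residue classes vanish. We claim:

> If all $y_r$ are strictly increasing, a matrix of shape $A$ has positive maximal minors with valuations $\Phi(A)$.

The nonzero terms of the minor on $I$ correspond to sequences $j_r\in J_r$ with $j_{r+k}=j_r+n$ and residue set $I$. If $j_r>j_{r+1}$, then both lie in $K_r$. Swapping them periodically changes the valuation by $y_r(j_{r+1})-y_r(j_r)<0$.

So the terms of least valuation are admissible lifts. Each is the diagonal term of $\det(v_{i_1},\dots,v_{i_k})$, and hence is positive. This proves the claim.

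Taking entries $t^{A_r(j)}$ shows that $\Phi(y)\in\mathcal T(k,n)$. By continuity, this also holds for weakly increasing $y$.

**Step 3: a linear inverse.** Let $T_r=[c_r-k+1,c_r-1]$, read modulo $n$. For a positive vector $\pi$, set $A^\pi_r(j)=\pi_{T_r\cup j}$. Let $\Psi(\pi)\in Y$ be the corresponding family $y$.

The map $\Psi$ is linear and vanishes on the lineality space. Sliding $T_r$ to $T_{r+1}$ one step at a time and applying (3) shows that $\Psi(\pi)$ is weakly increasing.

For $j\in J_r$, the set $T_r\cup j$ has only one admissible lift. It has $i_r=j$, and its next $k-1$ entries do not depend on $j$. Therefore $\Phi(A)_{T_r\cup j}=A_r(j)+\kappa_r$ for constants $\kappa_r=\kappa_{r+k}$. This gives $\Psi\Phi=\mathrm{id}$.

Conversely, realize $\pi$ by a matrix $V$ as in (F1). The matrix with entries $\det(v_{c_r-k+1},\dots,v_{c_r-1},v_j)$ has shape $A^\pi$, and it is a $k\times k$ matrix times $V$. If $\Psi(\pi)$ is strictly increasing, Step 2 gives
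$$\Phi(A^\pi)_I=\pi_I+\kappa(\pi)\quad\text{for all }I.\tag{4}$$
Taking $I=T_r\cup j$ shows that $\kappa$ is linear in $\pi$.

**Step 4: cones.** Let $F$ be an open cone of $\mathcal A$ consisting of strictly increasing families. By the sign principle, $\Phi(F)$ lies in one open cone $\sigma$ of $\mathcal T(k,n)$, and $\Psi(\pi)$ is strictly increasing for all $\pi\in\sigma$.

By (4), each $\Phi(A^\pi)_I$ is linear on $\sigma$. So the minimizing lifts are constant on $\sigma$, and Step 1 gives $\Psi(\sigma)\subseteq F$. Thus $\Phi$ and $\Psi$ are inverse linear isomorphisms between $F$ and $\sigma$.

They extend to the closures and send faces to faces. Every cone of $\mathcal A$ is such a face. Both maps preserve integrality. ∎

## 4. The lower bound

The idea is to construct a sparse, additively rigid set of integers, and then add many further values, each pinned by a test. A similar strategy of extending one configuration is used for chambers in [ACGG]. The rigidity is what produces rays.

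Let $k\ge3$ and $n=kq$, where $q$ is an integer larger than an absolute constant. Use Theorem 3.1 with $c_r=rq$, so that $K_r=rq+[q,n-k]$ has $(k-1)(q-1)$ elements. Put
$$W=2\lceil\log q\rceil,\quad B=\Big\lfloor\frac{q-1}{W(W+2)}\Big\rfloor,\quad P=WB,\quad G=B^{k-1},\quad U=\frac{(k-1)W}2.$$
Then $7B<P\le G$ and $(W+2)P<q$.

### The construction

For $0\le j\le k-2$, let $D_j=\{dB^j:d\in\mathbb Z,\ |d|\le B\}$. Assign $D_j$ to the three rows $j+1,j+2,j+3$, read modulo $k$. Let $E_r$ be the union of the sets assigned to row $r$; there are between one and three of them. Put
$$S_r=(G\mathbb Z+E_r)\cap[-(U+1)G,\ (U+1)G].$$

Call the intervals $[uG,(u+1)G)$ with $-U-1\le u\le U$ *periods*. Each period contains at most $7B$ points of $S_r$. Enlarge $S_r$ to a set $X_r$ by adding **arbitrary** integers to each period until it contains exactly $P$ points.

Number the points of $X_r$ in increasing order by *positions* $b\in[-(U+1)P,(U+1)P]$. Then $uG$ has position $uP$. Let $y_r$ take the value with position $b$ at the index
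$$rq+q+(U+1)P+b.$$
These indices form an initial segment of $K_r$, because $2(U+1)P+1\le(k-1)(W+2)P\le|K_r|$. On the rest of $K_r$, let $y_r=(U+1)G$.

Define
$$\mathcal U=\Big\{u\in\mathbb Z^k:\ \sum_r u_r=0,\quad u_r-u_{r+1}\le W\text{ for all }r\text{ modulo }k\Big\}.$$
We need three properties of this set.

(a) *If $u\in\mathcal U$, and $x_r\in X_r$ satisfy $|x_r-u_rG|\le G$, then the indices of $x_1,\dots,x_k$ form a test.* Indeed, their positions satisfy $b_r-b_{r+1}\le(W+2)P<q$.

(b) *Every $u\in\mathcal U$ is joined to $0$ within $\mathcal U$ by steps of the form $e_i-e_j$.* To see this, repeatedly lower a largest entry and raise a smallest one. Any difference $u_r-u_{r+1}$ that increases is at most $1$ afterwards.

(c) *Each coordinate $u_r$ takes exactly the values $-U,\dots,U$ on $\mathcal U$.* Summing $u_r-u_{r+j}\le jW$ over $0\le j<k$ gives $u_r\le U$, and similarly $u_r\ge-U$. The rotations of $(U,U-W,\dots,-U)$ attain the extremes, and (b) gives the values between them.

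We also need one property of the digit sets.

(d) *For every row $r$ and integer $e$ with $|e|\le G$, there are $e_s\in E_s$ for $s\ne r$ with $e+\sum_{s\ne r}e_s=0$.* Write $-e$ as a sum of one element of each $D_j$. Put the term from $D_j$ in row $j+1$ if $j+1<r$, and in row $j+2$ otherwise.

**Lemma 4.1.** *Every family $y$ constructed above spans a ray of $\mathcal A$.*

*Proof.* A vector in the span of the open cone of $y$ satisfies all the defining equalities that $y$ does. It is therefore given by functions $\phi_r:X_r\to\mathbb R$ such that $\sum\phi_r(x_r)=0$ whenever the $x_r$ come from a test and sum to zero.

Fix $u\in\mathcal U$. For $|e|\le G$ with $u_rG+e\in X_r$, put $\psi_r(e)=\phi_r(u_rG+e)-\phi_r(u_rG)$. By (a),
$$\sum e_r=0\ \Longrightarrow\ \sum\psi_r(e_r)=0.$$

Apply this to the three rows carrying $D_j$, with zeros in the other rows. The permutations of $(e,-e,0)$ show that the three functions agree on $D_j$ and are odd there. The triples $(dB^j,B^j,-(d+1)B^j)$ show that they are linear on $D_j$.

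The sets $D_j$ and $D_{j+1}$ share a row and the point $B^{j+1}$. So all these linear functions have one slope $\mu(u)$. By (d), $\psi_r(e)=\mu(u)e$ wherever $\psi_r$ is defined.

Since $k\ge3$, a step in (b) leaves some coordinate of $u$ unchanged. So $\mu(u)$ is a constant $\mu$. By (c), the overlapping windows $[(u_r-1)G,(u_r+1)G]$ cover $X_r$. Hence $\phi_r(x)=\mu x+z_r$ on all of $X_r$. The test with all values zero gives $\sum z_r=0$. Thus $\phi=\mu y$ in $Y$. ∎

### Counting rays

Different choices of the $X_r$ give different rays, since the values $0$ and $G$ always occupy positions $0$ and $P$.

There are at least $k(k-1)W$ pairs of a row and a period. A period containing $s\le7B$ points of $S_r$ can be filled in $\binom{G-s}{P-s}\ge(G/P)^{P-7B}$ ways. So the number $Z$ of families satisfies
$$\log Z\ge k(k-1)\,W(W-7)B\,\big((k-2)\log B-\log W\big).$$
Here $W(W-7)B=q\,(1-O(1/\log q))$ and $\log B=\log q-O(\log\log q)$. Therefore
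$$\log\mathrm{Ray}(k,n)\ge\log Z\ge(k-1)(k-2)\,n\log q-O(k^2n\log\log q).\tag{5}$$

### Counting maximal cones

At least $2^{-kn}Z$ of the families place the sets $S_r$ in the same positions. Take two such families $y\ne y'$, and suppose that $y_r(j)>y'_r(j)$.

By (a), (c) and (d), there is a test $a$ with $a_r=j$ and $\langle a,y\rangle=0$ whose other values lie in the sets $S_s$. Then $\langle a,y'\rangle\le-1$.

Now add $1/2$ to the first row of every family, and perturb slightly so that all rows increase strictly. Each resulting point lies in a full-dimensional open cone of $\mathcal A$. The test $a$ separates the points obtained from $y$ and $y'$. Hence $\mathrm{Max}(k,n)\ge2^{-kn}Z$, and the bound (5) also holds for $\mathrm{Max}$.

If $k$ does not divide $n$, apply Lemma 2.1 with $q=\lfloor n/k\rfloor$. The loss is absorbed in the error term.

## 5. The upper bound

Put $\lambda=\log(n/k)$. We begin with a lattice-point estimate of the kind used in [ACGG].

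**Lemma 5.1.** *For $2\le k\le n/2$,*
$$\log\mathrm{All}(k,n)\le k^2n\lambda+O(k^2n+kn\lambda).$$
*In particular, $\log\mathrm{All}(k,n)=O(k^2n\lambda)$.*

*Proof.* Let $d=k(n-k)$. Let $Q$ be the Minkowski sum of the Newton polytopes of the functions $\pi_I$ in (F1). It is a lattice polytope in $[0,k\binom nk]^d$.

The parametrization is linear on each open normal cone of $Q$. So $\mathrm{All}(k,n)$ is at most the number of nonempty faces of $Q$. Each such face of $(d+1)Q$ has a lattice point in its relative interior. Therefore
$$\mathrm{All}(k,n)\le\Big(1+(d+1)k\tbinom nk\Big)^d.$$
Now use $\binom nk\le(en/k)^k$ and $\log n=\lambda+\log k$. ∎

This proves the upper bound in Theorem A when $k\ge\lambda$. For smaller $k$ we need the following estimate.

**Proposition 5.2.** *Let $m\ge2$ and $L\ge k\ge3$. Put*
$$H=(5m)^{k-1}(5kL)^{3k},\qquad D=(k-1)mL+2k^2m.$$
*Then*
$$\mathrm{All}(k,mL)\le\mathrm{All}(k,km)\cdot\mathrm{All}(k,k+L)^m\cdot(2eH/D)^D.$$

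*Proof.* Divide $[mL]$ into consecutive blocks $B_1,\dots,B_m$ of size $L$. Divide $[km]$ into consecutive blocks $E_1,\dots,E_m$ of size $k$.

**Step 1: factorization.** We claim that every real $k\times mL$ matrix with positive maximal minors can be written as
$$V=\Gamma\cdot\mathrm{diag}(G_1,\dots,G_m).$$
Here $\Gamma$ is a $k\times km$ matrix with nonnegative maximal minors, and each $G_j$ is a $k\times L$ matrix with all minors nonnegative.

Work on one block at a time, deleting zero columns as they appear. Suppose its current columns $v_a,\dots,v_b$ are dependent. Take the largest $i$ with $v_i\in\mathrm{span}(v_{i+1},\dots,v_b)$. Then $i+1\le f(i)\le b<f(i+1)$. The remaining hypothesis of (F5) holds because the other blocks span $\mathbb R^k$. So we can remove a bridge.

This process terminates and preserves the span of the block, so it leaves exactly $k$ columns. Each operation is undone by a matrix with nonnegative minors. This proves the claim.

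The factors can be approximated by matrices for which the same minors are strictly positive. Both this statement and the claim are first-order, so they hold over $\mathbb K$. A sufficiently close approximation does not change the valuations of the maximal minors of the product.

By (F1) and Cauchy–Binet, every positive vector therefore has the form
$$\pi_I=\min_\sigma\ell_\sigma,\qquad \ell_\sigma=\gamma(\sigma)+\sum_{j=1}^m g_j(\sigma_j,I_j).\tag{6}$$
Here $I_j=I\cap B_j$ and $\sigma_j=\sigma\cap E_j$, and the minimum is over $\sigma\subseteq[km]$ with $|\sigma_j|=|I_j|$ for all $j$.

The vector $\gamma$ is positive of type $(k,km)$. The vector $g_j$ records the valuations of all minors of $G_j$, and so is a positive vector of type $(k,k+L)$. Conversely, any such data give a positive $\pi$.

For the rest of the proof we keep the lineality spaces. Fix a product $C$ of closed maximal cones for $\gamma,g_1,\dots,g_m$. On each cell $M$ of the subdivision for $\gamma$, the function $\gamma$ agrees with a unique linear function $w^M$. It depends linearly on the point of $C$.

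**Step 2: each cell involves few blocks.** Call $j$ *quiet* for $M$ if $E_j$ lies in one parallel class of $M$, and *active* otherwise.

The parallel classes of $M$ do not cross. Suppose instead that $a<b<c<d$, with $a,c$ in one class and $b,d$ in another. Extend $\{a,b\}$ to a basis $Sab$. Then $Scd$ is a basis and $Sac$ is not. Applied to $\gamma-w^M$, with $\gamma$ in the interior of its cone, this contradicts (1).

A noncrossing partition of a line into $p$ classes changes class at most $2p-2$ times. By (F3), each cell therefore has at most $4k$ active blocks.

Let $\mathcal H$ be the set of nonzero linear forms on $C$ of the shape
$$w^M(\sigma)-w^M(\tau)+\sum_j\big(g_j(\sigma_j,I_j)-g_j(\tau_j,I_j)\big),\tag{7}$$
where $M$ is a cell, and $\sigma,\tau,I$ are sets of size at most $k$, supported on its active blocks, with $|\sigma_j|=|\tau_j|=|I_j|$. By (F3),
$$|\mathcal H|\le\tbinom{km-2}{k-1}(4kL+1)^{3k}\le H.$$

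The cone $C$ has dimension $k(km-k)+1+m(kL+1)$. The forms (7) vanish on the $mL$-dimensional space of column rescalings of the $g_j$. So $\mathcal H$ has rank at most $D$.

**Step 3: quiet blocks give no further forms.** Let $j$ be quiet for $M$, and let $s,t\in E_j$ be distinct. A wall of $M$ is a loopless matroid, since it is not in the boundary of the hypersimplex. So $s$ and $t$ are parallel in the wall, and two of its bases differ by exchanging them. For the cell $M'$ across the wall, this gives
$$w^M_s-w^M_t=w^{M'}_s-w^{M'}_t\quad\text{on }C.$$

Walk through adjacent cells from $M$ toward a cell having $E_j$ as a basis. Stop at the first cell for which $j$ is active. The form $w_s-w_t$ has not changed along the way. Hence, for $i\in B_j$, the form
$$w^M_s-w^M_t+g_j(s,i)-g_j(t,i)\tag{8}$$
is zero or belongs to $\mathcal H$.

**Step 4: $\mathcal H$ detects every nonlinearity.** Fix $I$. Suppose that at an interior point of $C$, two sets $\sigma,\tau$ attain the minimum in (6), and that $\ell_\sigma\ne\ell_\tau$ as forms on $C$. We show that some member of $\mathcal H$ vanishes at this point.

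The function $g(\sigma)=\sum_jg_j(\sigma_j,I_j)$ is a direct sum of valuated matroids. Choose $w$ by (F4). The minimizers of $\gamma-w$ form a matroid $M_0$ contained in a cell $M$. Both $\sigma$ and $\tau$ are bases of $M_0$.

Suppose $j$ is quiet for $M$ and $\sigma_j\ne\tau_j$. Then $\sigma_j=\{s\}$ and $\tau_j=\{t\}$, and $s,t$ are parallel in $M_0$. So $\sigma-s+t$ minimizes $\gamma-w$. It also minimizes $g+w$, which is a sum over separate blocks. Hence it is another minimizer in (6).

We can therefore pass from $\sigma$ to $\tau$ through minimizers. First exchange the quiet blocks one at a time, and then change all the active blocks at once. Each step changes $\ell$ by a form (8) or (7) that vanishes at our point. At least one of these forms is nonzero, so it belongs to $\mathcal H$.

**Step 5: counting.** By Step 4, the map (6) is linear on each closed region into which $\mathcal H$ cuts $C$.

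For each product $C'$ of open cones, choose a product $C$ of closed maximal cones containing it. An arrangement of at most $H$ hyperplanes of rank at most $D\le H$ has at most
$$\sum_{i\le D}2^i\binom Hi\le(2eH/D)^D$$
faces. So $\mathcal H$ cuts $C'$ into at most this many relatively open convex pieces. The map (6) is linear on each piece and sends it into one open cone of $\mathcal T(k,mL)$. Since (6) is onto, summing over $C'$ proves the proposition. ∎

### Proof of Theorem A

Let $n/k$ be large and $k<\lambda$. Take $L=k\lceil\lambda\rceil$ and $m=\lceil n/L\rceil$. Then $2\le m\le n/k$ and $km=O(n/\lambda)$. Lemma 5.1 gives
$$\log\mathrm{All}(k,km)=O(k^2n),\qquad m\log\mathrm{All}(k,k+L)=O(k^2n\log\lambda).$$
Since $D\ge m$, we also have
$$D=(k-1)n+O(kn/\lambda),\qquad\log(2eH/D)\le(k-2)\lambda+O(k\log\lambda).$$
Proposition 5.2 and Lemma 2.1 now yield
$$\log\mathrm{All}(k,n)\le(k-1)(k-2)\,n\lambda+O(k^2n\log\lambda).$$
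Together with the case $k\ge\lambda$ and Section 4, this proves the first assertion.

For the second assertion, the upper bound is Lemma 5.1. The lower bound follows from the first assertion when $n/k\ge q_0$, for some absolute constant $q_0$.

If $2\le n/k<q_0$, put $k'=\lfloor n/(2q_0)\rfloor$ and $n'=k'+n-k$. For large $n$ we have $3\le k'\le k$ and $n'/k'\ge q_0$. Lemma 2.1 gives $\log X(k,n)\ge\log X(k',n')=\Omega(n^3)$, as required. In the finitely many remaining cases, $X(k,n)\ge X(2,4)\ge2$. ∎

## 6. Universality

Let $\Lambda$ be a lattice, and let $C\subset\Lambda_{\mathbb R}$ be a nonzero, pointed, full-dimensional rational cone. For $f\in\Lambda^*$, write $f\ge0$ if $f$ is nonnegative on $C$. Call $f$ *signed* if $f\ge0$ or $f\le0$.

We encode $C$ by three-term comparisons. As in Shor's proof of Mnëv's universality theorem [Sho], the difficulty is to ensure that unintended comparisons do not cut the cone.

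**Lemma 6.1.** *There is a finite generating set $F$ of $\Lambda^*$, containing $0$, with the following properties.*

1. *Every element of $F+F-F$ is signed.*
2. *Suppose $\phi:F\to\mathbb R$ satisfies $\phi(f)+\phi(g)\ge\phi(h)$ whenever $f+g\ge h$, and $\phi(f)+\phi(g)\le\phi(h)$ whenever $f+g\le h$. Then $\phi$ is evaluation at a point of $C$.*

*Proof.* **A presentation of $C$.** Choose generators $g_1,\dots,g_s$ of the monoid $\{f\in\Lambda^*:f\ge0\}$. They generate the group $\Lambda^*$. Present this group by finitely many relations $\sum a_ig_i=\sum b_ig_i$ with nonnegative coefficients. Let $u$ be the sum of all the generators and all the left sides. The set
$$\mathcal L=\{\ell\in\Lambda^*:0\le\ell\le u\}$$
is finite, and it contains all partial sums of both sides of every relation.

Suppose $\psi:\mathcal L\to\mathbb R_{\ge0}$ satisfies $\psi(\ell+\ell')=\psi(\ell)+\psi(\ell')$ whenever $\ell,\ell',\ell+\ell'\in\mathcal L$. Then the values $\psi(g_i)$ respect the relations, so $\psi$ is evaluation at a point of $C$.

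**The set $F$.** Let $\alpha:\mathbb Z^{\mathcal L}\to\Lambda^*$ send the basis vector $e_\ell$ to $\ell$. Let $T:\mathbb Z^{\mathcal L}\to\mathbb Z$ send the basis vectors to distinct positive powers of $100$. Then $|T(w)|\ge10$ whenever $0<\|w\|_1\le8$. Put
$$V=\{e_\ell:\ell\in\mathcal L\}\cup\{e_\ell+e_{\ell'}:\ell,\ell',\ell+\ell'\in\mathcal L\},\qquad f_v=T(v)u+\alpha(v).$$

Call a vector $w=\pm v\pm v'$, with $v,v'\in V$, *bad* if $\alpha(w)\notin\mathcal L\cup-\mathcal L$. Let $N=10+\max_{\|w\|_1\le4}|T(w)|$. Let $P$ be the set of integers $p\in[-N,N]$ with $|p-T(w)|\ge2$ for all bad $w$.

The deleted integers come in well separated runs of three. Hence:

- $P=-P$, and $P$ contains $[-4,4]$;
- consecutive elements of $P$ differ by $1$ or $4$;
- $T(w)$ and $T(w)+1$ lie in $P$ whenever $\|w\|_1\le4$ and $\alpha(w)\in\mathcal L$.

Take $F=\{pu:p\in P\}\cup\{f_v:v\in V\}$. This set contains $0$ and generates $\Lambda^*$.

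**Property 1.** An element of $F+F-F$ has the form $(T(w)+p)u+\alpha(w)$. Here $w$ is a sum, with signs, of $t$ elements of $V$, and $p$ is such a sum of $3-t$ elements of $P$.

If $\alpha(w)\in\mathcal L\cup-\mathcal L$, the element is signed whatever the integer coefficient of $u$ is. This covers $t\le1$ and $w=0$. There are two other cases.

- If $t=2$ and $w$ is bad, then $|T(w)+p|\ge2$ and $-2u\le\alpha(w)\le2u$.
- If $t=3$ and $w\ne0$, then $p=0$, $|T(w)|\ge10$ and $-3u\le\alpha(w)\le3u$.

In both cases the element is signed.

**Property 2.** The function $\phi$ respects every equality $f+g=h$ in $F$. By induction along $P$, we get $\phi(pu)=p\,\phi(u)$. Put
$$\psi(\ell)=\phi(f_{e_\ell})-T(e_\ell)\,\phi(u).$$
Since $f_{e_\ell}+0\ge T(e_\ell)u$, we have $\psi\ge0$. Since $f_{e_u}=(T(e_u)+1)u$, we have $\psi(u)=\phi(u)$.

If $\ell+\ell'=\ell''$ in $\mathcal L$, then
$$f_{e_\ell}+f_{e_{\ell'}}=f_{e_\ell+e_{\ell'}}=f_{e_{\ell''}}+T(e_\ell+e_{\ell'}-e_{\ell''})\,u,$$
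and all these terms lie in $F$. So $\psi(\ell)+\psi(\ell')=\psi(\ell'')$. Hence $\psi$ is evaluation at some $x\in C$. The same identities show that $\phi(f)=f(x)$ for all $f\in F$. ∎

### Proof of Theorem B

Let $q=|F|$, $n=kq$ and $c_r=rq$. Since $k\ge3$, the interval $K_r$ begins with the $q$ indices $(r+1)q,\dots,(r+2)q-1$. Any choice of one such index in each row is a test.

Fix $x$ in the interior of $C$. By property 1, the numbers $f(x)$ for $f\in F$ are distinct. On the first $q$ indices, let $y_1$ and $y_2$ list these numbers in increasing order, and let $y_3$ list their negatives in increasing order. Continue each of these rows with its last value. For $4\le r\le k$, put $y_r=0$.

The values of the tests are exactly the numbers $f(x)+g(x)-h(x)$ with $f,g,h\in F$. By property 1, such a number is nonnegative exactly when $f+g\ge h$, and nonpositive exactly when $f+g\le h$.

Consider the smallest closed cone of $\mathcal A$ containing $y$. Each of its points is given by functions $\phi_1,\phi_2$ on $F$, a function $\phi_3$ on $-F$, and constants in the other rows. A unique translation makes these constants zero and gives $\phi_1(0)=\phi_2(0)=0$.

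The equalities $f+0-f=0+f-f=0$ then force $\phi_1(f)=\phi_2(f)=-\phi_3(-f)$. The remaining conditions on this common function are exactly those of property 2. Monotonicity is the special case $g=0$.

Every point of $C$ gives such a function, and by Lemma 6.1 there are no others. So the closed cone is isomorphic to $C$. Integral points correspond because $F$ generates $\Lambda^*$. Now apply Theorem 3.1. ∎

## 7. Weight two and Early's conjectures

We use two known results.

**(W1)** [E22; see EL1, §3] The vector $h_I+h_J$ is positive exactly when $I,J$ are weakly separated. For distinct noncyclic weakly separated $I,J$, it does not span a ray.

**(W2)** [EL1, §2] There is a linear map $h_J\mapsto\mathfrak t_J$ that is injective on $\mathcal T(k,n)$; let $\rho$ be its inverse there. Sending a multiset $\mathcal J$ to $\rho(\sum_{J\in\mathcal J}\mathfrak t_J)$ is a bijection from multisets of pairwise noncrossing noncyclic sets to integral points. The weight of the point is $|\mathcal J|$.

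In particular, the integral points of weight one are the $h_J$. The only further property of "noncrossing" that we need is that weakly separated pairs are noncrossing.

### Normalized gradients

Fix an open cone, and let $\pi$ lie in its closure. For a cell $M$, let $w^M$ be the linear function that agrees with $\pi$ on $M$. With indices modulo $n$, define
$$m_i=\pi_{[i-k+1,i-1]\cup\{i+1\}}-\pi_{[i-k+1,i]},\qquad\mu_i(M)=w^M_{i+1}-w^M_i-m_i.$$
These numbers depend linearly on $\pi$.

By (3), $m_i$ is the least value of $\pi_{T\cup\{i+1\}}-\pi_{T\cup\{i\}}$ over all $(k-1)$-sets $T$ avoiding $i,i+1$. A connected matroid has two bases that differ by exchanging $i$ and $i+1$. Also, every edge of the hypersimplex lies in a cell. Therefore
$$\mu_i(M)\ge0,\qquad\min_M\mu_i(M)=0,$$
and the $\mu(M)$ are integer vectors if $\pi$ is integral.

Conversely, suppose all $\mu(M)$ are integer vectors. Subtract $w^{M_0}$ from $\pi$, for one cell $M_0$. All differences along edges of the hypersimplex are then integers, so $\pi$ is integral.

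Up to one global linear function, $\pi$ equals $\mathrm{const}-\sum_i\mu_i(M)s_i(x)$ on $M$. Comparing with (2) shows that $-\sum m_i=1$ for every noncyclic $h_J$. By linearity,
$$\sum_i\mu_i(M)=-\sum_im_i=\mathrm{wt}(\pi).$$
This is a form of the bounding simplex theorem of [EL1].

By (F2), adjacent cells satisfy
$$\mu(M')-\mu(M)=\kappa\,(e_a-e_b),\tag{9}$$
where $a,b$ depend only on the oriented wall. Here $\kappa>0$ on the open cone, and convexity across the wall means $\kappa\ge0$.

### Proof of Theorem C

Let $\pi$ be integral of weight two. Every cell is either *doubled*, with $\mu=2e_j$, or *mixed*, with $\mu=e_i+e_j$ and $i\ne j$. Distinct cells have distinct vectors $\mu$, so we name cells by them.

**Claim.** *Any two mixed cells are joined by a path of adjacent mixed cells.*

Consider a doubled cell. After a cyclic relabeling, it is $2e_n$. By (9), it is cut out of $\Delta_{k,n}$ by inequalities $s_a(x)\ge r_a$, one for each neighbor.

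Take two neighbors, with indices $a$ and $b$, and choose relative interior points of the two walls. Take the coordinatewise minimum of their vectors of partial sums. The resulting point satisfies $0<x_i<1$ for all $i$. It gives equality for $a$ and $b$, and strict inequality for all other neighbors. So the two walls meet in an interior face of codimension two.

The vectors $\mu$ of the cells around this face are the vertices of a convex lattice polygon in the triangle $\mathrm{conv}(2e_n,2e_a,2e_b)$. By (9), the edges of the polygon are parallel to the sides of the triangle. Inspecting the six lattice points of the triangle gives two facts.

1. If the two neighbors are $e_n+e_a$ and $e_n+e_b$, then they are adjacent, or both are adjacent to $e_a+e_b$.
2. If the two neighbors are $2e_a$ and $e_n+e_b$, then both are adjacent to $e_a+e_b$.

By the first fact, the mixed neighbors of a doubled cell lie in one component of the graph of mixed cells. By the second, if a doubled cell touches a component, then so does every adjacent doubled cell. The graph of all cells is connected, so the claim follows.

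Now suppose that $\pi$ does not span a ray. Its open cone contains a point $\pi'\ne\pi$ of weight two. Let $\mu'(M)$ be the normalized gradients of $\pi'$.

By the sign principle, $\mu'(M)$ and $\mu(M)$ have the same support. So $\mu'=\mu$ on doubled cells. On a mixed cell,
$$\mu'(M)=e_i+e_j\pm\theta_M(e_i-e_j),\qquad\theta_M\ge0.$$

Two adjacent mixed cells share an index $j$. By (9), they have the same value of $\mu'_j$, and hence the same $\theta_M$. By the claim, $\theta_M$ is a constant $\theta$. Since $\pi'\ne\pi$, a mixed cell exists and $\theta>0$.

Put
$$\pi^\pm=\tfrac12\big(\pi\pm(\pi'-\pi)/\theta\big).$$
Both vectors are affine on every cell, and all their vectors $\mu$ are standard basis vectors. So their jumps $\kappa^\pm$ in (9) lie in $\{-1,0,1\}$. Since $\kappa^++\kappa^-=\kappa\ge1$, both jumps are nonnegative.

Thus $\pi^\pm$ are convex, and they lie in the closed cone of $\pi$. They are integral of weight one. By (W2), $\pi=\pi^++\pi^-$ has the form $h_I+h_J$. ∎

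### The two conjectures

**Corollary 7.1 (the weight-two conjecture).** *If $I,J$ are noncrossing but not weakly separated, then $\rho(\mathfrak t_I+\mathfrak t_J)$ spans a ray. Every ray whose primitive generator has weight two arises from a unique such pair.*

*Proof.* If $\rho(\mathfrak t_I+\mathfrak t_J)$ does not span a ray, it equals $h_{I'}+h_{J'}$ by Theorem C. By (W1), the pair $I',J'$ is weakly separated, hence noncrossing. Then (W2) forces $\{I,J\}=\{I',J'\}$, a contradiction.

Conversely, a primitive generator of weight two is $\rho(\mathfrak t_I+\mathfrak t_J)$ for a unique noncrossing pair. If the pair were weakly separated, the generator would be $h_I+h_J$. This vector is not primitive when $I=J$, and it does not span a ray when $I\ne J$. ∎

Next, let $J$ consist of $\ell\ge3$ maximal cyclic intervals $J_1,\dots,J_\ell$. Let $Z_j$ be the union of $J_j$ and the gap that follows it. Choose $I_j\subset Z_j$ with $|I_j|=|J_j|$ and $I_j\ne J_j$, and put $J^j=(J\setminus J_j)\cup I_j$. Early's elementary weighted blade arrangement corresponds to
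$$\tau=\sum_{j=1}^\ell h_{J^j}-(\ell-2)\,h_J.$$

**Corollary 7.2 (the conjecture of [E20, §5]).** *The vector $\tau$ spans a ray of $\mathcal T(k,n)$ and induces a coarsest subdivision of $\Delta_{k,n}$.*

*Proof.* **A formula for $\tau$.** Rotate the labels so that $Z_1$ begins at $1$. On $\Delta_{k,n}$, define
$$A_j(x)=\max_{i\in Z_j}\big(s_i(e_J)-s_i(x)\big),\qquad B_j(x)=\max_{i\in Z_j}\big(s_i(e_{J^j})-s_i(x)\big).$$
The first maximum is always attained at the last element $p_j$ of $J_j$, so $A_j$ is affine. Also $B_j\le A_j$.

We have $h_J=\max_iA_i$ and $h_{J^j}=\max(B_j,\max_{i\ne j}A_i)$. Therefore $\tau(x)$ is the sum of the two largest entries of the list $A_1,\dots,A_\ell,B_1,\dots,B_\ell$. In particular, it is convex.

**Positivity.** Consider the octahedral face for $S,a,b,c,d$, and let $z$ be its center. Each $s_i(z)$ is an integer or a half-integer, which divides the indices into two classes. On the octahedron, the differences $s_i-s_{i'}$ within one class depend only on $x_a+x_b$. Those within the other class depend only on $x_b+x_c$.

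If the largest entry of the list at $z$ is unique, it is some $A_j$. Near $z$, the function $\tau-A_j$ is then a maximum of terms $\mathrm{const}-s_i$ that agree at $z$. Otherwise, near $z$, the function $\tau$ is a maximum of sums of two such terms, all of which agree at $z$.

The constants are integers, so terms that agree at $z$ belong to one class. In both cases, near $z$, the function $\tau$ is affine plus a convex function of just one of $x_a+x_b$ and $x_b+x_c$.

By (2), $\tau$ is affine on each of the four tetrahedra cut out by $x_a+x_b=1$ and $x_b+x_c=1$. All four contain $z$. So on the whole octahedron, $\tau$ is affine plus a nonnegative multiple of $|x_a+x_b-1|$ or of $|x_b+x_c-1|$. This proves (1).

**The ray.** Each $J^j$ is noncyclic, because it misses the gaps before $J_j$ and after $J_{j+1}$, and has elements on both arcs between them. So $\tau$ is integral of weight $\ell-(\ell-2)=2$. It has a negative coefficient in the planar basis, so it is not a sum of two basis vectors. By Theorem C, it spans a ray.

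**Coarseness.** It remains to exclude nonregular coarsenings. The convex function $\tau$ is affine on the simplices cut out by the integer level sets of the $s_i-s_{i'}$. These simplices triangulate $\Delta_{k,n}$ without new vertices, so $\tau$ is the lower hull of its vertex values.

The formula for $\tau$ shows that a doubled cell is some $2e_{p_j}$. On it, $A_j-1\ge B_j\ge A_i$ for all $i\ne j$. So distinct doubled cells are disjoint, and every jump in (9) has $\kappa=1$.

Around an interior face of codimension two, the vectors $\mu$ therefore form a polygon whose edges are roots $e_a-e_b$. Such a polygon is a triangle, a parallelogram or a hexagon. A hexagon requires weight at least three.

Any coarsening keeps all or none of the three walls of a triangle. It keeps or deletes opposite walls of a parallelogram together. So replacing $\kappa$ by $0$ on the deleted walls is consistent around every interior face of codimension two. This defines a convex function in the closed cone of $\tau$ that induces the coarsening. Since that cone is a ray, either all walls or no walls were deleted. ∎
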